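# Transverse instability of periodic Schrödinger waves: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Audiard and Rodrigues state that, in dimension $d\ge2$, non-degenerate plane periodic waves of quasilinear Schrödinger equations are spectrally unstable when their period is large or their amplitude is small. We give a short self-contained proof and remove several of their hypotheses. One exceptional case, defined by three equations and empty for semilinear equations, must be excluded: explicit stable waves show that the original statement fails there.

## 1. Results

### Setting

Let $d\ge2$, let $\kappa>0$ and $W$ be smooth, and consider
$$if_t=-\operatorname{div}\big(\kappa(|f|^2)\nabla f\big)+\kappa'(|f|^2)|\nabla f|^2f+2W'(|f|^2)f .$$
Put $f=\sqrt{2\rho}\,e^{-i\theta}$, $K=\kappa(2\rho)/(2\rho)$, $\tau=2\rho\,\kappa(2\rho)$ and $F=W(2\rho)$. In a frame moving along $x=x_1$ with speed $c$ and rotating with frequency $\omega$, the equation is $\rho_t=-\delta\mathcal E/\delta\theta$, $\theta_t=\delta\mathcal E/\delta\rho$, where
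$$\mathcal E=\tfrac12K|\nabla\rho|^2+\tfrac12\tau|\nabla\theta|^2+F-\omega\rho+c\rho\theta_x .$$
Plane waves are the stationary solutions depending only on $x$. They satisfy
$$v:=\theta_x=\nu(\rho):=\frac{j-c\rho}{\tau},\qquad \tfrac12K\rho_x^2+U(\rho)=\mu,\qquad U:=\tfrac12\tau\nu^2+\omega\rho-F. \tag{1}$$
The parameters $m=(\mu,c,\omega,j)$ are $(\mu_x,c_x,\omega_\phi,\mu_\phi)$ in [AR]. Write $p=(c,\omega,j)$. If $\rho$ has period $X$, the action and its gradient in $m$ are
$$\Theta=\int_0^XK\rho_x^2\,dx=2\int_{\min\rho}^{\max\rho}\!\sqrt{2K(\mu-U)}\,d\rho,\qquad \nabla\Theta=\int_0^X(1,\rho v,-\rho,-v)\,dx. \tag{2}$$

For $p$ near a fixed $p_0$, let $\rho_0(p)>0$ be a non-degenerate critical point of $U$. Set $v_0=\nu(\rho_0)$ and $\mu_0=U(\rho_0)$. There are two regimes, each with $m$ sufficiently close to $(\mu_0,p_0)$.

- **Small amplitude:** $U''(\rho_0)>0$, and $\rho$ oscillates about $\rho_0$.
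- **Large period:** $U''(\rho_0)<0$, and the orbit lies just inside the homoclinic loop of a positive solitary wave with end state $\rho_0$. The action of that solitary wave is $\Theta_s(c,\rho_0,v_0)$.

Let $b=\nu'(\rho)$ and $P=(F''+\frac12\tau''v_0^2)(\rho_0)$. Then $U''=\tau b^2-P$ at $\rho_0$, and $P=4\delta_{hyp}$ in the notation of [AR].

Let $L_{\xi,\eta}$ be the linearized operator on perturbations $e^{i\xi x+i\eta x_2}u(x)$, with $u$ of period $X$. After elimination of its transverse unknowns, the modulation system of [AR, §5.1] has the symbol
$$Q=\sigma\Theta''-X\xi B+\frac{\eta^2}{\sigma}G,$$
where $B$ and $G$ are the symmetric matrices of the quadratic forms
$$B[\dot m]=2(\dot\mu\dot c-\dot\omega\dot j),\qquad G[\dot m]=\int_0^X\big(K\rho_x^2\dot c^2+\tau(\dot\omega-v\dot c)^2\big)dx .$$
The system fails to be weakly hyperbolic if $\det Q$ has a non-real zero $\sigma$ for some real $(\xi,\eta)$.

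### Previous results

The main theorem of Audiard and Rodrigues [AR] has two parts.

- *Theorem 5.6.* If $\partial_c^2\Theta_s\ne0$, large-period waves are unstable for $\xi=0$ and small $\eta\neq0$, and the modulation system is not weakly hyperbolic.
- *Theorem 5.8.* If $b(\rho_0)$, $P$ and an explicit index $\delta_{BF}$ are nonzero, small-amplitude waves are unstable for arbitrarily small nonzero $(\xi,\eta)$.

Their proof is the only one I know. It combines an Evans function expansion with the asymptotics of $\Theta''$ and the normal forms obtained in two other papers [BMR1, BMR2]. Related results concern solitary waves [RT], particular semilinear periodic waves [HSS], semilinear instability criteria [LBJM], and two-pulse waves [C].

### What is new

**Theorem A (large period).**

1. There is $\eta_0>0$, independent of the wave, such that $L_{0,\eta}$ has a positive eigenvalue whenever $0<|\eta|<\eta_0$. No condition on $\Theta_s$ is needed.
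2. If $\partial_c^2\Theta_s\neq0$, the modulation system is not weakly hyperbolic.

At $\rho_0$ and $p_0$, define
$$C_0=F'''+\tfrac12\tau'''v_0^2,\qquad C_1=\frac{(K\tau)'}{2\tau},\qquad C_2=\tau''v_0b+\frac{\tau'P}{\tau}.$$
Call the state *exceptional* if $P>0$ and $C_0=C_1=C_2=0$. Since $K\tau=\kappa^2$, this forces $\kappa'(2\rho_0)=0\ne\kappa''(2\rho_0)$. So no state is exceptional when $\kappa$ is constant or monotone.

**Theorem B (small amplitude).** Suppose that $P\neq0$ and the state is not exceptional. There are $\xi_0,C>0$ such that, for every wave in the regime and all but finitely many $\xi\in(0,\xi_0)$, some $L_{\xi,\eta}$ with $\xi/C\le\eta\le C\xi$ has an eigenvalue $\lambda$ with $\operatorname{Re}\lambda>0$ and $|\lambda|\le C\xi$. No condition on $b$ or $\delta_{BF}$ is needed.

These results contain both theorems of [AR], except Theorem 5.8 at exceptional states. **That remaining case is false as stated.**

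**Theorem C.** Let $\ell>5/32$ and
$$\kappa(1+y)=1+\tfrac14y^2+\ell y^4,\qquad W(1+y)=\tfrac12(1-y)\,\kappa(1+y).$$
The waves with $\mu=c=\omega=0$ and $j\uparrow1$ lie in the small-amplitude regime near $(\rho_0,v_0)=(\frac12,1)$. For these waves, every $L_{\xi,\eta}$ has purely imaginary spectrum.

Here $b(\rho_0)=-2$ and $P=2$, and the formula in [AR, §4.2] gives $\delta_{BF}=42\ell-69/8$. Thus $\ell=1$ and $\ell=1/6$ satisfy all hypotheses of Theorem 5.8, with opposite signs of $\delta_{BF}$.

Sections 2–4 prove Theorems A and B with textbook tools. They use no Evans function, no Benjamin–Feir index and no result of [AR, BMR1, BMR2]. Section 5 proves Theorem C. The appendix shows that non-hyperbolicity gives unstable eigenvalues with $(\lambda,\xi,\eta)\to0$, which recovers the form of the large-period result in the introduction of [AR].

The use of a single negative direction comes from [L, RT, HSS]. The mechanism behind Theorem B is the classical three-wave decay instability [Has], near the long-wave/short-wave resonance [DR]; compare [Har] for the KP equation.

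## 2. The linearized operator

For functions of $x$ alone,
$$\mathcal E-j\theta_x=\tfrac12K\rho_x^2-U(\rho)+\tfrac12\tau(\theta_x-\nu(\rho))^2 .$$
Let $u=(r,\phi)$ be the perturbation of $(\rho,\theta)$. Put $J(r,\phi)=(-\phi,r)$, $M=\operatorname{diag}(K,\tau)$ and $\partial=\partial_x+i\xi$. Then $L_{\xi,\eta}=JH_{\xi,\eta}$, where
$$\langle H_{\xi,\eta}u,u\rangle=\frac1X\int_0^X\Big(K|\partial r|^2+q|r|^2+\tau|\partial\phi-br|^2+\eta^2\,\bar u\cdot Mu\Big)dx. \tag{3}$$
Here $A=-\partial_xK\partial_x+q$ is the second variation of $\int(\frac12K\rho_x^2-U)$, so $A\rho_x=0$ and $A\,\partial_\mu\rho=0$. The kernel of $H:=H_{0,0}$ contains
$$u_1=(\rho_x,v),\qquad u_2=(0,1).$$
Since $\rho>0$, polar coordinates do not change the spectra. We take $\rho$ even.

## 3. Large period: proof of Theorem A

**Step 1: the action.** Put $h=\mu_0(p)-\mu>0$ and $\Theta=\Phi(h,p)$. Limits are taken as $(h,p)\to(0,p_0)$. Split the $\rho$-integral in (2) with a cutoff around $\rho_0$, and use there the Morse coordinate $U=\mu_0-s^2$. The other turning point is simple, so
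$$\Phi=\text{smooth}+\int_{\sqrt h}^\infty\psi(s,p)\sqrt{s^2-h}\,ds ,$$
where $\psi$ is smooth, compactly supported in $s$, and $\psi(0,p)>0$. Hence $\Phi$ and its $p$-derivatives are continuous up to $h=0$, where $\Phi=\Theta_s$. Differentiating,
$$\Phi_h=\text{smooth}-\tfrac12\int_0^\infty\psi(\sqrt h\cosh t,p)\,dt,\qquad h\Phi_{hh}=o(1)-\tfrac14\int_0^\infty\psi_s(\sqrt{h+t^2},p)\,dt .$$
Therefore
$$\Phi_h,\ \Phi_{hp}=O(|\log h|),\qquad h\Phi_{hh}\to a:=\tfrac14\psi(0,p_0)>0. \tag{4}$$
In particular, $\partial_\mu X=\Phi_{hh}>0$.

**Step 2: at most one negative direction.** Place $x=0$ at the turning point far from $\rho_0$. On odd functions $A\ge0$, because $\rho_x$ is a Dirichlet zero mode on $(0,X/2)$ with no interior zero.

For even functions use $\zeta=\partial_\mu\rho$. Differentiating the turning point conditions gives $\zeta=1/U'(\rho)$ at $0$ and $X/2$, together with
$$\zeta_x(0)=0,\qquad (K\zeta\zeta_x)(X/2)=\tfrac12\partial_\mu X>0 .$$
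By Sturm separation, $\zeta$ has exactly one zero $x_*$ in $(0,X/2)$. If $r(x_*)=0$, then
$$\int_0^{X/2}(Kr_x^2+qr^2)=\int_0^{X/2}K\zeta^2\big((r/\zeta)_x\big)^2+\Big[K\zeta_xr^2/\zeta\Big]_0^{X/2}\ge0 .$$
By (3), $H_{0,\eta}$ is therefore positive on the hyperplane $r(x_*)+r(-x_*)=0$ whenever $\eta\ne0$.

**Step 3: at least one negative direction.** At the solitary wave, $\rho_x$ is a sign-changing $L^2$ zero mode of $A$. So some $r\in C_c^\infty(\mathbb R)$ has $\int(Kr_x^2+qr^2)<0$. Let $\phi=\int_{-\infty}^xbr$, brought back to zero linearly on $[R,2R]$. This costs $O(1/R)$, so for large $R$ we have a fixed compactly supported $u$ of negative energy.

The periodic profiles converge locally to the solitary wave. Hence $\langle H_{0,\eta}u,u\rangle<0$ throughout the regime, for $|\eta|$ below a fixed $\eta_0$.

**Step 4: a positive eigenvalue.** Let $0<|\eta|<\eta_0$. By Steps 2 and 3, $H_{0,\eta}e=-\gamma e$ for a real unit vector $e$ and some $\gamma>0$, and $H_{0,\eta}$ is coercive on $e^\perp$. Since $J$ is skew, Lax–Milgram gives $w\in e^\perp$, continuous in $\lambda\ge0$, with
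$$(H_{0,\eta}+\lambda J)(e+w)=g(\lambda)e .$$
Pairing with $e+w$ and with $Je\in e^\perp$ gives
$$g(\lambda)=-\gamma+\langle H_{0,\eta}w,w\rangle,\qquad \lambda=-\langle H_{0,\eta}w,Je\rangle .$$
Thus $g(0)<0$, and $g(\lambda)\ge-\gamma+\lambda^2/C$ by Cauchy–Schwarz. So $g$ has a positive zero, which is an eigenvalue of $L_{0,\eta}$. This proves part 1.

**Step 5: the modulation system.** In parameter space take the basis
$$a_1=(1,0,0,0),\quad a_2=(\rho_0v_0,1,v_0,\rho_0),\quad a_3=(\rho_0,0,1,0),\quad a_4=(v_0,0,0,1).$$
The only nonzero entries of $B$ are now $B_{12}=B_{21}=1$ and $B_{34}=B_{43}=-1$. Since $d\mu_0=\rho_0d\omega+v_0dj-\rho_0v_0dc$, the form $dh$ annihilates $a_2,a_3,a_4$. By (4),
$$\Theta''=\Phi_{hh}\,dh^2+O(|\log h|),\qquad G=O(X)=O(|\log h|).$$
Along a line of direction $a_2$, the quantities $\rho_0,v_0,h$ stay constant and $c$ has unit speed. Hence $\Theta''[a_2]\to\partial_c^2\Theta_s$. Also $G[a_2]\ge\Theta$ is bounded below.

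Choose $X\xi=h^{-1/2}$ and $\eta^2=t/G[a_2]$. In the basis $(h^{1/2}a_1,a_2,h^{1/4}a_3,h^{1/4}a_4)$, locally uniformly in $\sigma\neq0$,
$$Q\to\begin{pmatrix}a\sigma&-1\\-1&\sigma\,\partial_c^2\Theta_s+t/\sigma\end{pmatrix}\oplus\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
Take $t=0$ if $\partial_c^2\Theta_s<0$, and $t=2/a$ if $\partial_c^2\Theta_s>0$. The limiting determinant vanishes at $\sigma^2=-1/(a|\partial_c^2\Theta_s|)$. By Hurwitz's theorem, $\det Q$ has non-real zeros. ∎

## 4. Small amplitude: proof of Theorem B

In this section $K,\tau,b$ denote values at $\rho_0$. Parametrize the waves by $\varepsilon=\rho(0)-\rho_0$, so that
$$\rho=\rho_0+\varepsilon\cos kx+O(\varepsilon^2),\qquad k=2\pi/X\to k_0,\qquad Kk_0^2=\tau b^2-P .$$
In the variable $kx$, everything is smooth in $(\varepsilon,p)$, including at $\varepsilon=0$. "Small $\varepsilon$" always includes "$p$ near $p_0$".

### 4.1 Reduction to a matrix

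The number $i\sigma$ is an eigenvalue of $L_{\xi,\eta}$ exactly when $T=H_{\xi,\eta}+i\sigma J$ has a kernel. At $\varepsilon=0$, $T$ acts on the $n$th Fourier mode by
$$\begin{pmatrix}P+K|\mathbf k|^2&-i\Omega\\ i\Omega&\tau|\mathbf k|^2\end{pmatrix},\qquad \mathbf k=(\xi+nk_0,\eta),\quad \Omega=\sigma+\tau b(\xi+nk_0). \tag{5}$$
At $\sigma=\xi=\eta=0$ its determinant is $\tau Kk_0^4n^2(n^2-1)$. So, for small parameters, the form $T$ is invertible on
$$Y=\{u\in H^1:\hat r(\pm1)=0,\ \hat\phi(0)=0\}.$$
It is positive there if $P>0$ and the parameters are real. A complement of $Y$ is spanned by
$$e_1=\frac{u_1-v_0u_2}{\varepsilon k_0},\qquad e_2=u_2,\qquad e_3=\Big(\cos kx,\ \frac b{k_0}\sin kx\Big).$$
These are smooth in $\varepsilon$, and $e_3\mp ie_1=e^{\pm ik_0x}(1,\mp ib/k_0)$ at $\varepsilon=0$.

Let $Ze$ be the unique element of $e+Y$ with $TZe\perp Y$. The $3\times3$ matrix $D$ of the form $\langle TZe,e'\rangle$ is analytic in $(\sigma,\xi,\eta^2)$. It is singular exactly when $T$ is, and Hermitian for real parameters.

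At the origin its first two rows and columns vanish, because $He_1=He_2=0$. The reflection $(r,\phi)(x)\mapsto(r,-\phi)(-x)$ reverses $(\sigma,\xi)$ and $e_1,e_2$, and fixes $e_3$. Hence $D_{13},D_{23}$ are odd in $(\sigma,\xi)$, while $D_{11},D_{12},D_{22},D_{33}$ are even. Complex conjugation also reverses $(\sigma,\xi)$, so the odd entries are imaginary and the even ones real.

Now put
$$\sigma=\xi w,\qquad\eta^2=\xi^2z,\qquad s=\xi^2,$$
and use the basis $(e_1/(i\xi),\,e_2/(i\xi),\,e_3)$. By these parities, $D$ becomes a symmetric matrix $E(w,z,s)$ that is real for real arguments. It is **analytic across $s=0$ and smooth in $\varepsilon$**, for $(w,z)$ in any fixed bounded set.

At $\varepsilon=0$, $D$ is diagonal on Fourier modes. On $e_3\mp ie_1$ it equals
$$d_\pm=\Big(P+K|\mathbf k|^2-\frac{\Omega^2}{\tau|\mathbf k|^2}\Big)_{n=\pm1}=:2(s\beta\pm\xi\alpha).$$
On $e_2$ it equals $\tau|\mathbf k|^2-\Omega^2/(P+K|\mathbf k|^2)$ with $n=0$. Therefore
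$$E|_{\varepsilon=0}=\begin{pmatrix}\beta&0&\alpha\\0&\gamma&0\\\alpha&0&s\beta\end{pmatrix},\qquad \gamma=\tau(1+z)-\frac{(w+\tau b)^2}{P+Ks(1+z)}. \tag{6}$$
Expanding $d_\pm$ gives, at $s=0$,
$$\alpha=Kk_0-\frac{bw}{k_0},\qquad 2\beta=K(1+z)+\frac{\tau b^2z+2bw-w^2/\tau}{k_0^2}.$$

It suffices to find a non-real zero $w$ of $\det E$, with $w$ bounded and $z$ in a fixed compact subset of $(0,\infty)$. Such zeros come in conjugate pairs, and one of each pair gives $\operatorname{Re}(i\xi w)>0$.

### 4.2 The case $P<0$

At $\varepsilon=s=0$ and $z=1$, the nonzero polynomial $\det E=-\alpha^2\gamma$ vanishes at $w=-\tau b\pm i\sqrt{-2\tau P}$. These zeros persist for small $(\varepsilon,s)$, which proves the theorem in this case.

### 4.3 The case $P>0$

Now $\tau b^2=P+Kk_0^2$ exceeds both $P$ and $Kk_0^2$. At $s=0$, the functions $\alpha$ and $\gamma$ vanish together at
$$w_*=Kk_0^2/b,\qquad z_*=\frac{(w_*+\tau b)^2}{\tau P}-1>0 .$$
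Moreover $\beta(w_*,z,0)>0$ for $z\ge0$. Near $(w_*,z_*,0)$, let $S$ be the $2\times2$ Schur complement of $E_{11}$ in $E$. Then
$$S|_{\varepsilon=0}=\operatorname{diag}\big(\gamma,\ s\beta-\alpha^2/\beta\big).$$

**Lemma.** Suppose the state is not exceptional. For each small $\varepsilon\neq0$, the matrix $S$ is zero at only finitely many points of a fixed real neighbourhood of $(w_*,z_*,0)$.

Assume the lemma for now. Choose a small rectangle $|w-w_*|\le\delta'$, $|z-z_*|\le\delta$, with $\delta'\ll\delta$. The following hold at $\varepsilon=s=0$, and hence for small $(\varepsilon,s)$:

- $S_{11}<0$ on the bottom side and $S_{11}>0$ on the top side;
- $S_{22}<0$ on the vertical sides;
- $\det S(\cdot,z)$ is never identically zero, and for $z=z_*+\delta$ it has a zero in the disc $|w-w_*|<\delta'$.

Fix a small $\varepsilon\ne0$ and a small $s>0$ outside the finite set given by the lemma. Suppose that, for every $z$ in the interval, all zeros in the disc are real. Then $S\ge0$ at some point of the top side.

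Let $(w_0,z_0)$ be a lowest point of the rectangle at which $S\ge0$. It is not on the bottom or vertical sides, so $\det S=0$ there. Since $S\neq0$, its trace is positive there and nearby. Consequently $\det S<0$ at all nearby real points with $z<z_0$. But Hurwitz's theorem gives zeros near $w_0$ for such $z$. They are non-real, a contradiction. This proves Theorem B.

### 4.4 Proof of the lemma

At the base point, the Jacobian of $(S_{11},S_{22})$ in $(z,s)$ is $\tau\beta\ne0$. So $S_{11}=S_{22}=0$ defines an analytic curve, parametrized by $w$ and smooth in $(\varepsilon,p)$. We must show that $S_{12}$ is not identically zero on it. Since $S_{12}\equiv0$ at $\varepsilon=0$, it suffices to find one point of the curve at $(\varepsilon,p)=(0,p_0)$ where $\partial_\varepsilon S_{12}\ne0$.

On that curve $s=\alpha^2/\beta^2>0$ for $w\ne w_*$. Choose the sign of $\xi$ so that $d_+=0$. The matrix $S$ represents $T$ on two vectors that depend smoothly on $\varepsilon$. At our point they span $\ker T$ and lie in the Fourier modes $0$ and $1$. Hence $\partial_\varepsilon S_{12}$ is the matrix element of $\partial_\varepsilon T$ between them.

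Up to a nonzero factor, this is the third derivative of $\mathcal E$ at the constant state, applied to three linear waves:

- the carrier, with $\mathbf k_0=(k_0,0)$ and $\Omega_0=\tau bk_0$;
- the kernel vector in mode $0$, with $\mathbf k_1=(\xi,\eta)$;
- the conjugate of the kernel vector in mode $1$, with $\mathbf k_2=-\mathbf k_0-\mathbf k_1$.

Their frequencies $\Omega_l$ also sum to zero. Put $N_l=|\mathbf k_l|^2$ and $f_l=\Omega_l/(\tau N_l)$. By (5), the amplitudes of $(r,\nabla r,\nabla\phi)$ are $(1,i\mathbf k_l,f_l\mathbf k_l)$, and
$$\sum f_lN_l=0,\qquad\tau f_l^2N_l=P+KN_l. \tag{7}$$
With $\mathbf V=\sum f_l\mathbf k_l=(V_1,V_2)$, the third derivative is
$$\chi=C_0+\tau''v_0V_1+\sum_{l<l'}(\tau'f_lf_{l'}-K')\,\mathbf k_l\cdot\mathbf k_{l'} .$$

Let $N=\sum N_l$ and $\vartheta=2+P/(P+KN)$. From $\sum\mathbf k_l=0$ and (7),
$$\begin{aligned}
2\mathbf V\cdot\mathbf k_0&=4f_0N_0+(f_1+f_2)(N_1+N_2-N_0),\\
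(N_1+N_2-N_0)(P+KN)&=2N_1N_2(K-\tau f_1f_2),\\
(f_1+f_2)N_1N_2(K-\tau f_1f_2)&=Pf_0N_0 .
\end{aligned}$$
The second line comes from squaring $f_0N_0=-f_1N_1-f_2N_2$. Together these give $\mathbf V\cdot\mathbf k_0=\vartheta f_0N_0$, and likewise for the other indices. Thus $V_1=\vartheta b$, and
$$2\sum_{l<l'}f_lf_{l'}\,\mathbf k_l\cdot\mathbf k_{l'}=|\mathbf V|^2-\sum f_l^2N_l=(\vartheta-1)\frac{3P+KN}{\tau}=\frac{KN+2P\vartheta}{\tau}.$$
Also $2\sum_{l<l'}\mathbf k_l\cdot\mathbf k_{l'}=-N$. We obtain
$$\boxed{\ \chi=C_0+C_1N+C_2\Big(2+\frac{P}{P+KN}\Big).\ }$$
Along the curve, $N=2k_0^2+2k_0\xi+2(1+z)\xi^2$ takes infinitely many values. So $\chi$ vanishes identically only if $C_0=C_1=C_2=0$. ∎

## 5. The exception is necessary: proof of Theorem C

We first locate the discrepancy. The last step of [AR, §5.4] needs their quantity $\sigma_3+2v_0\sigma_2+v_0^2\sigma_1$ to have a nonzero limit. The middle sign comes from their vector $\mathbf V_0=(1,\rho_0v_0,\rho_0,v_0)$, whose last two signs disagree with (2). With the sign corrected, the quantity is $\int_0^X(K\rho_x^2+\tau(v-v_0)^2)$, which tends to zero.

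**The waves.** Put $y=2\rho-1$, so that $\tau=(1+y)\kappa$, and let $\tilde\tau=(1-y)\kappa$. Equations (1) become
$$\tau v=j,\qquad K\rho_x^2+\tau v^2=\tilde\tau,\qquad\text{so}\qquad\rho_x^2=1-y^2-j^2/\kappa^2. \tag{8}$$
The last expression is even in $y$. For $j$ just below $1$ we get even periodic solutions with $y(0)=:2\varepsilon>0$ and $y(x+X/2)=-y(x)$. At the limiting state $K=\tau=1$, $b=-2$ and $P=k_0^2=2$.

**A hidden symmetry.** Let $u=a_1u_1+a_2u_2$ be supported away from the turning points. Using $A\rho_x=0$, the form (3) is the mean of $\Gamma[\partial a]+\eta^2\Gamma[a]$, where by (8)
$$\Gamma=(u_l\cdot Mu_{l'})=\begin{pmatrix}\tilde\tau&j\\j&\tau\end{pmatrix}.$$
It is unchanged if we swap $a_1,a_2$ and shift by $X/2$. In terms of $u$, this involution is
$$(\Sigma u)(x)=O(x)\,u(x+X/2),\qquad O=\begin{pmatrix}j/\tilde\tau&\rho_x\\-\rho_x/(1-y^2)&j/\tau\end{pmatrix}.$$
The matrix $O$ is smooth, has determinant $1$, and tends to $I$ as $\varepsilon\to0$. So $\Sigma^*J\Sigma=J$. The differential operators $\Sigma^*H_{\xi,\eta}\Sigma$ and $H_{\xi,\eta}$ agree off the turning points, hence everywhere. Thus $\Sigma$ commutes with $L_{\xi,\eta}$.

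**Claim.** For small $\varepsilon$, each $\xi$ and each eigenspace of $\Sigma$, there is a real $\sigma$ such that $H_{\xi,0}+i\sigma J\ge0$ on that eigenspace.

The claim implies the theorem. Indeed $T\ge0$ there for all $\eta$, and $L_{\xi,\eta}-i\sigma=JT$. If $JTu=\lambda u$, then $\lambda\langle u,Tu\rangle=\langle JTu,Tu\rangle$ is imaginary. So either $\lambda$ is imaginary, or $Tu=0$ and $\lambda=0$.

**Proof of the claim for $\xi$ away from $k_0\mathbb Z$.** At $\varepsilon=0$, the wavenumbers $t=\xi+nk_0$ in an eigenspace form a coset of $2k_0\mathbb Z$. The matrix (5) is positive definite when
$$-g(-t)<\sigma<g(t),\qquad g(t)=|t|\sqrt{2+t^2}+2t .$$
The function $g$ is strictly convex and vanishes at $0$ and $-k_0$, so $g\ge0$ on $k_0\mathbb Z$. For $t,t'$ in the coset we have $t\ne-t'$, and hence
$$g(t)+g(-t')>2g\big(\tfrac{t-t'}2\big)\ge0 .$$
Since $g\to\infty$ at infinity, one $\sigma$ works for the whole coset. Coercivity persists for small $\varepsilon$, uniformly on compact sets of such $\xi$. By periodicity in $\xi$, only small $\xi$ remains.

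**Proof of the claim for small $\xi$.** Repeat §4.1 with
$$e_1=\frac{u_1-u_2}{\varepsilon k_0},\qquad e_2=\frac{u_1+u_2}2,$$
and with $e_3$ and $Y$ multiplied by $\frac12(I+O)$. The parities and formula (6) are unchanged. Now $Y$ is $\Sigma$-invariant, $\Sigma e_2=e_2$, and $\Sigma=-1$ on $e_1,e_3$. Since $T>0$ on $Y$, it suffices to make the relevant block of $E$ nonnegative at $z=0$. The case $\xi=0$ then follows by continuity.

For $\Sigma=1$, take $w=-\tau b$, which gives $E_{22}>0$.

For $\Sigma=-1$, solve $E_{13}=0$ for $w=w(s,\varepsilon)$ near $w_*$. By (6), along this solution $E_{11}>0$ and $dE_{33}/ds>0$ for small $(s,\varepsilon)$. So we need only show that the value of $E_{33}$ at $s=0$ is positive. This value is $\mathsf d=\langle H\psi,\psi\rangle$, where $\psi=Ze_3$ at $\sigma=\xi=\eta=0$.

Let dots denote $\varepsilon$-derivatives along our family, with $\theta(0)=0$, and put $\Delta=\int_0^Xv$. Since $c$ and $\omega$ are fixed, $H(\dot\rho,\dot\theta)=0$. The function
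$$u=(\dot\rho,\dot\theta)+\frac xX(\dot Xu_1-\dot\Delta u_2)$$
is periodic and tends to $e_3$. As $H\psi$ annihilates $Y,e_1,e_2$, we have $\langle Hu,\psi\rangle=(1+o(1))\mathsf d$.

On the other hand,
$$\dot Xu_1-\dot\Delta u_2=\tfrac12\varepsilon k_0(\dot X+\dot\Delta)e_1+(\dot X-\dot\Delta)e_2 .$$
The form $[H,x]=-i\partial_\xi H_{\xi,0}|_{\xi=0}$ is $\Sigma$-invariant, so the $e_2$ term does not contribute. Thus
$$(1+o(1))\,\mathsf d=\frac{\varepsilon k_0}{2X}(\dot X+\dot\Delta)\,\langle[H,x]e_1,\psi\rangle .$$
The last factor is $E_{13}$ at $w=s=0$, which tends to $Kk_0>0$. It remains to show that $X+\Delta$ increases with $\varepsilon$.

From (8), $j=1-\varepsilon^2+O(\varepsilon^4)$ and
$$y_{xx}=-(4-2j^2)y+j^2(16\ell-\tfrac32)y^3+O(y^5),\qquad v=j\big(1-y+\tfrac34y^2+O(y^3)\big).$$
Insert $y=2\varepsilon\cos kx+O(\varepsilon^3)$. Projecting the first equation on $\cos kx$ and averaging the second gives
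$$k^2=2+(\tfrac{17}2-48\ell)\varepsilon^2+O(\varepsilon^4),\qquad \Delta/X=1+\tfrac12\varepsilon^2+O(\varepsilon^4).$$
Therefore
$$X+\Delta=\frac{4\pi}{k_0}\Big(1+\big(12\ell-\tfrac{15}8\big)\varepsilon^2+O(\varepsilon^4)\Big),$$
which increases for small $\varepsilon>0$ when $\ell>5/32$. ∎

## Appendix. Non-hyperbolicity gives slow unstable modes

This is the argument of [AR, Theorem 3.2], shortened by polar coordinates. Theorems A–C do not depend on it.

Fix $x_0$ with $\rho_x(x_0)\ne0$, and normalize nearby profiles so that $(\rho,\theta)(x_0)$ is independent of $m$. Dots now denote derivatives in a direction $\dot m$. With $u_0=\dot\omega u_2-\dot cu_1$, the profile equations give $H(\dot\rho,\dot\theta)=-Ju_0$.

Let $(\lambda,\xi,\eta)\to0$ along a ray with $\lambda\ne0$. Solve $(H+\eta^2M+\lambda J)u=0$ with the Cauchy data of $u_0+\lambda(\dot\rho,\dot\theta)$ at $x_0$. Then $u=u_0+\lambda(\dot\rho,\dot\theta)+O(\lambda^2)$. Describe Cauchy data by $(u,I_1,I_2)$, where
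$$I_2=\tau(\phi_x-br),\qquad I_1=K(\rho_xr_x-\rho_{xx}r)+vI_2 .$$
These satisfy $\partial_xI_l=u_l\cdot(\lambda J+\eta^2M)u$. With coefficients taken at $x_0$, define the invertible map
$$\mathcal C(R)=\big(-R_\mu u_1-R_ju_2,\ \lambda(R_c+\rho R_j),\ -\lambda(R_\omega+\rho R_\mu)\big).$$

Differentiating (1) shows that the data at $x_0$ equal $\mathcal C(B\dot m)$. By (2), over $[x_0,x_0+X]$ the increment of $(\dot\rho,\dot\theta)$ is $-\dot\Theta_\mu u_1-\dot\Theta_ju_2$, and
$$\int(v\dot\rho-\rho_x\dot\theta)=\dot\Theta_c+\rho\dot\Theta_j,\qquad\int\dot\rho=-\dot\Theta_\omega-\rho\dot\Theta_\mu .$$
Also $\int u_l\cdot Ju_0=0$ and $\int u_0\cdot Mu_0=G[\dot m]$. So the increment of the data is
$$\mathcal C\big((\lambda\Theta''-\eta^2G/\lambda+O(\lambda^2))\dot m\big).$$
Since $\det B=1$, the monodromy matrix $\mathcal M$ satisfies, with $\lambda=i\sigma$,
$$\det(\mathcal M-e^{iX\xi})=\det Q(\sigma,\xi,\eta)+O\big((|\sigma|+|\xi|+|\eta|)^5\big).$$
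The estimate along rays is uniform because the left side is analytic and $\det Q$ is a homogeneous quartic. By Hurwitz's theorem, each isolated non-real zero $\sigma$ of $\det Q$ gives eigenvalues $it\sigma+o(t)$ and $it\bar\sigma+o(t)$ of $L_{t\xi,t\eta}$ as $t\downarrow0$. One of them is unstable. This applies near exceptional states as well. ∎
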